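\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}[defn]{Notation}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RT}{\mathcal{T}}
\newcommand{\TB}[1]{\mathcal{B}^{#1}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\OST}{OST}
\DeclareMathOperator{\evol}{evol}

\title{A short proof that the tame Butcher group is a regular Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

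\begin{document}
\maketitle

\begin{abstract}
The tame Butcher group consists of the exponentially bounded elements of the Butcher group from numerical analysis. Bogfjellmo and Schmeding proved that it is an analytic Lie group modelled on a Silva space, and that it is regular with an analytic evolution map. We derive both theorems from one elementary criterion for holomorphy, which applies in the same way to multiplication, inversion and evolution. The criterion follows from Cauchy's estimate for polynomials in one variable. No theorem on nonlinear maps between inductive limits and no general regularity theorem is needed.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}

Runge--Kutta methods and many other numerical integrators can be expanded in B-series, whose coefficients are indexed by rooted trees. Composing integrators leads to a group law on the coefficients, and the resulting group is named after Butcher \cite{But72}. A general B-series is only a formal object. If its coefficients grow at most exponentially, however, it converges locally for every analytic vector field (see \cite{HL97,BS16}). Bogfjellmo and Schmeding \cite{BS16} called the subgroup defined by this growth condition the \emph{tame Butcher group} and developed its Lie theory.

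The purpose of this note is to give a simpler, self-contained proof of their two main results, Theorems A and B of \cite{BS16}. As they do, we work in Bastiani's calculus on locally convex spaces. Appendix \ref{app} lists the definitions.

\medskip
To state the results, let $\RT$ be the set of non-empty rooted trees, $|\tau|$ the number of vertices of a tree $\tau$, and $\KK\in\{\RR,\CC\}$. Put
\[
 \TB{\KK}=\bigl\{a\colon\RT\cup\{\emptyset\}\to\KK \bigm| a(\emptyset)=1,\ \exists C,K>0\ \forall\tau\in\RT:\ |a(\tau)|\le CK^{|\tau|}\bigr\}.
\]
Then $\TB{\RR}$ is the tame Butcher group and $\TB{\CC}$ is its complex version. The group law and the inductive limit topology are recalled in Section \ref{sec:pre}.

\medskip
\textbf{Theorem A} \emph{The group $\TB{\KK}$ is a $\KK$-analytic Lie group modelled on an infinite-dimensional Silva space.}

\medskip
The second theorem concerns differential equations on the group. Let $G$ be a Lie group with unit $e$ and Lie algebra $\Lf(G)=T_eG$. For $x\in\Lf(G)$ and $g\in G$, let $x.g\in T_gG$ be the image of $x$ under the tangent map of right translation by $g$. Given $k\in\NN_0\cup\{\infty\}$, one says that $G$ is \emph{$C^k$-semiregular} if
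\begin{equation}\label{eq:ivp}
 \eta'(t)=\gamma(t).\eta(t),\qquad \eta(0)=e
\end{equation}
has a $C^{k+1}$-solution $\eta\colon[0,1]\to G$ for every $\gamma\in C^k([0,1],\Lf(G))$. The group is \emph{$C^k$-regular} if, in addition, $\evol(\gamma):=\eta(1)$ depends smoothly on $\gamma$ (see \cite{Glo15}). The case $k=\infty$ is Milnor's regularity \cite{Mil83}. For complex Lie groups these terms refer to the underlying real Lie group.

\medskip
\textbf{Theorem B} \emph{For every $k\in\NN_0\cup\{\infty\}$ the Lie group $\TB{\KK}$ is $C^k$-regular, and}
\[
 \evol\colon C^k([0,1],\Lf(\TB{\KK}))\to\TB{\KK}
\]
\emph{is $\KK$-analytic.}

\medskip
This contains \cite[Theorem B]{BS16}, which asserts $C^0$-semiregularity and $C^1$-regularity with analytic evolution map. The improvement to $C^0$-regularity is due to Dahmen and Schmeding \cite{DS20}. It requires no extra work here.

Let us compare the proofs. In \cite{BS16} the group operations are first restricted to the Banach steps of the inductive limit. Their continuity there is obtained by estimating differences of products, and their analyticity by testing with point evaluations. A theorem on maps defined on Silva spaces \cite[Proposition 4.5]{Glo11} then gives Theorem A. Regularity needs a second argument. It combines the regularity of the full Butcher group \cite{BS17} with a growth estimate, compactness, and several results of Gl\"ockner, notably his regularity criterion for Lie groups modelled on Silva spaces \cite[Theorem 15.5]{Glo15}. The later treatment \cite{DS20} covers many other Hopf algebras and growth conditions. It too works with inductive limits, and it deduces regularity from that of the full character group with techniques from \cite{Glo15}.

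Our proof rests on the observation that the growth estimates hold \emph{order by order}. For a map $x$ on trees put
\[
 \rho_n(x)=\max_{1\le|\tau|\le n}|x(\tau)|^{1/|\tau|}.
\]
If $f$ is multiplication, inversion or evolution, then
\[
 \rho_n(f(x))\le 2\rho_n(x)\qquad\text{for every }n.
\]
Taking the supremum over $n$ would leave an estimate on bounded sets only. If we keep $n$, we control $f$ on the sets $\{x\mid\rho_n(x)\le r_n\text{ for all }n\}$, where $r_n\nearrow\infty$. These sets are zero-neighbourhoods, and they determine the Silva topology. Since the components of $f$ are polynomials, Cauchy's estimate now yields continuity and holomorphy together (Proposition \ref{prop:crit}). Theorem A is thereby reduced to counting terms, and Theorem B to one induction on the order of a tree.

The individual ingredients have predecessors. The count of terms in Theorem \ref{thm:lie} and the majorant $(1+t)^n$ in Lemma \ref{lem:evol} are taken from \cite[Sections 1 and 4]{BS16}. The description of the topology in Lemma \ref{lem:silva} is an elementary case of the projective description of weighted inductive limits by Bierstedt, Meise and Summers \cite{BMS82}. Teyssier \cite{Tey15} uses norms of the same kind on convergent power series to prove that composition and flows are analytic. The function $\rho_n$ is the familiar homogeneous norm of a graded nilpotent group (cf.\ \cite{FS82}). Finally, deducing holomorphy from bounds is a classical method (see \cite{BS71}), and the general result closest to our criterion is Dahmen's theorem on (LB)-spaces \cite[Theorem A]{Dah10}. None of these results is assumed below. We take for granted only the algebraic definition of the Butcher group and the basic calculus in Appendix \ref{app}. The further results of \cite{BS16}, such as those on the exponential map and on germs of diffeomorphisms, are not revisited.

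\section{Preliminaries on the group and its model space}\label{sec:pre}

In this section we recall the group law and describe the topology of the model space by explicit norms.

\begin{nota}
Let $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$. Rooted trees are finite and are taken up to isomorphism, so there are finitely many of each \emph{order} $|\tau|$. For $\tau\in\RT$, let $\OST(\tau)$ consist of the empty set and of all connected sets of vertices which contain the root. Each $s\in\OST(\tau)$ spans a (possibly empty) tree $s_\tau$, and deleting its vertices leaves a forest $\tau\setminus s$. Let $\mathcal P(\tau)$ be the power set of the set of edges of $\tau$. Deleting the edges in $p\in\mathcal P(\tau)$ leaves a forest $\tau\setminus p$. Each component of these forests is rooted at its vertex nearest to the root of $\tau$. Products over a forest run over its components, with multiplicity.
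\end{nota}

\begin{defn}[Butcher group, see \cite{But72,CHV10}]
The maps $a\colon\RT\cup\{\emptyset\}\to\KK$ with $a(\emptyset)=1$ form a group. Its unit $e$ vanishes on $\RT$, and for $\tau\in\RT$ its operations are
\begin{equation}\label{eq:ops}
 (a\cdot b)(\tau)=\sum_{s\in\OST(\tau)}b(s_\tau)\prod_{\theta\in\tau\setminus s}a(\theta),
 \qquad
 a^{-1}(\tau)=\sum_{p\in\mathcal P(\tau)}\ \prod_{\theta\in\tau\setminus p}\bigl(-a(\theta)\bigr).
\end{equation}
For $x\colon\RT\to\KK$ we write $a=e+x$ for the group element which extends $x$, and $x=a-e$.
\end{defn}

We allow coefficients in a Banach space, so that points, pairs of points and curves can be treated together.

\begin{defn}
Let $A$ be a Banach space over $\KK$. For $x\colon\RT\to A$ and $n\in\NN$ set
\[
 \rho_n(x)=\max_{1\le|\tau|\le n}\norm{x(\tau)}^{1/|\tau|},\qquad \rho(x)=\sup_n\rho_n(x),
\]
and let $E(A)$ be the vector space of all $x$ with $\rho(x)<\infty$. A \emph{scale} is a non-decreasing, unbounded sequence $r=(r_n)_{n\in\NN}$ of positive numbers. We give $E(A)$ the locally convex topology defined by the norms
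\[
 \norm{x}_r=\sup_{n\in\NN}\ \max_{|\tau|=n}\frac{\norm{x(\tau)}}{r_n^{\,n}},\qquad r\text{ a scale}.
\]
\end{defn}

For $N\in\NN_0$, let $\pi_Nx$ agree with $x$ on the trees of order at most $N$ and vanish elsewhere. For $x\in E(A)$ we have
\begin{equation}\label{eq:tail}
 \norm{x-\pi_Nx}_r\le\sup_{n>N}\bigl(\rho(x)/r_n\bigr)^n .
\end{equation}
Since $r_n\to\infty$, this shows that $\norm{x}_r$ is finite (take $N=0$) and that $\pi_Nx\to x$. Since $r$ is non-decreasing,
\begin{equation}\label{eq:ball}
 \norm{x}_r\le1\quad\Longleftrightarrow\quad\rho_n(x)\le r_n\ \text{ for all }n .
\end{equation}
It is also clear from the norms that the evaluations $x\mapsto x(\tau)$ are continuous, that $E(\CC)$ is the complexification of $E(\RR)$, and that $E(A)\times E(B)=E(A\times B)$. Here $A\times B$ carries the maximum norm, so that $\rho_n(x,y)=\max\{\rho_n(x),\rho_n(y)\}$.

As $CK^n\le(\max\{C,1\}K)^n$ for $n\ge1$, we have $\TB{\KK}=e+E(\KK)$. We use $a\mapsto a-e$ as a global chart. The next lemma shows that this is the manifold structure of \cite{BS16}.\footnote{There the empty tree is kept as a coordinate, which adds a direct summand $\KK e$ to every step and to the limit.}

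\begin{lem}\label{lem:silva}
For $m\in\NN$ let $E_m$ be the Banach space of all $x\colon\RT\to\KK$ for which $\norm{x}_{(m)}:=\sup_\tau2^{-m|\tau|}|x(\tau)|$ is finite. The inclusions $E_m\to E_{m+1}$ are compact, and $E(\KK)$ is the locally convex inductive limit of the $E_m$. In particular, $E(\KK)$ is a Silva space.
\end{lem}

\begin{proof}
As a set, $E(\KK)=\bigcup_mE_m$. The operators $\pi_N$ have finite rank and satisfy $\norm{x-\pi_Nx}_{(m+1)}\le2^{-N}\norm{x}_{(m)}$. Hence the inclusions are compact, and $\pi_Nx\to x$ in the inductive limit. By \eqref{eq:tail}, each $\norm{\cdot}_r$ is bounded on the unit ball of each $E_m$, so it is continuous on the limit.

Conversely, let $q$ be a continuous seminorm on the limit, say $q\le C_m\norm{\cdot}_{(m)}$ on $E_m$. Let $q_n$ be the supremum of $q(x)$ over all $x$ which are bounded by $1$ and supported on the trees of order $n$. Then $q_n\le C_m2^{-mn}$ for all $m$, whence $q_n^{1/n}\to0$. Thus
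\[
 r_n=\Bigl(\tfrac1n+2\sup_{j\ge n}q_j^{1/j}\Bigr)^{-1}
\]
defines a scale with $q_nr_n^{\,n}\le2^{-n}$, and
\[
 q(x)=\lim_{N\to\infty}q(\pi_Nx)\le\sum_{n\ge1}q_nr_n^{\,n}\norm{x}_r\le\norm{x}_r .\qedhere
\]
\end{proof}

\section{The Lie group structure}\label{sec:lie}

We now prove the criterion for holomorphy and apply it to the group operations. Let $A$ and $B$ be complex Banach spaces. A map $P\colon E(A)\to B$ is called \emph{polynomial} if, for all $x_1,\ldots,x_m\in E(A)$, the expression $P(z_1x_1+\cdots+z_mx_m)$ is a polynomial in $z_1,\ldots,z_m\in\CC$ with coefficients in $B$. No continuity is required.

\begin{defn}
A map $f\colon E(A)\to B^{\RT}$ is \emph{moderate} if each component $x\mapsto f(x)(\tau)$ is polynomial and there is $c>0$ such that
\begin{equation}\label{eq:mod}
 \norm{f(x)(\tau)}\le\bigl(c\,\rho_n(x)\bigr)^n\qquad\text{for all }x\in E(A),\ \tau\in\RT,\text{ where }n=|\tau|.
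\end{equation}
\end{defn}

\begin{prop}\label{prop:crit}
A moderate map $f$ takes its values in $E(B)$, and $f\colon E(A)\to E(B)$ is holomorphic.
\end{prop}

\begin{proof}
The first assertion holds because $\rho(f(x))\le c\rho(x)$.

\medskip
\textbf{Step 1:} \emph{Cauchy's estimate.} For $x,h\in E(A)$ and a tree $\tau$ of order $n$, expand the polynomial
\begin{equation}\label{eq:expand}
 f(x+zh)(\tau)=\sum_{j\ge0}z^jf_j(x,h)(\tau).
\end{equation}
Comparing coefficients shows that $f_j(x,h)(\tau)$ is polynomial in $(x,h)$ and that $f_j(x,\lambda h)=\lambda^jf_j(x,h)$ for $\lambda\in\CC$. The coefficient $f_j(x,h)(\tau)$ is the mean value of $z^{-j}f(x+zh)(\tau)$ over the circle $|z|=1$. On this circle $\rho_n(x+zh)\le2\rho_n(x,h)$, so \eqref{eq:mod} gives
\begin{equation}\label{eq:cauchy}
 \norm{f_j(x,h)(\tau)}\le\bigl(2c\,\rho_n(x,h)\bigr)^n .
\end{equation}
In particular, every $f_j$ is a moderate map on $E(A\times A)$.

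\medskip
\textbf{Step 2:} \emph{The map $f$ is continuous and $df=f_1$.} Fix $x\in E(A)$ and a scale $r$, and let $r'$ be the scale $r/(2c)$. If $\norm{h}_{r'}\le1$, then $2c\rho_n(h)\le r_n$ for all $n$ by \eqref{eq:ball}. Hence \eqref{eq:cauchy} yields
\[
 \norm{f_j(x,h)}_r\le M:=\sup_n\bigl(\max\{1,\,2c\rho(x)/r_n\}\bigr)^n .
\]
The constant $M$ is independent of $j$ and $h$, and it is finite since $r_n\to\infty$. By homogeneity, $\norm{f_j(x,h)}_r\le M\norm{h}_{r'}^j$ for all $h\in E(A)$ and $j\ge1$. Now put $z=1$ in \eqref{eq:expand} and sum the geometric series, for each tree separately. For $\norm{h}_{r'}\le\frac12$ we obtain
\[
 \norm{f(x+h)-f(x)}_r\le2M\norm{h}_{r'},\qquad
 \norm{f(x+h)-f(x)-f_1(x,h)}_r\le2M\norm{h}_{r'}^2 .
\]
As $r$ was arbitrary, the first inequality shows that $f$ is continuous at $x$. The second, applied to $zh$ with $z\to0$, shows that $df(x,h)$ exists for every $h$ and equals $f_1(x,h)$.

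\medskip
\textbf{Step 3:} \emph{Iteration.} We have proved that every moderate map is continuous and has a moderate differential. If $g=d^{(k)}f$ exists and is moderate on $E(A^{k+1})$, it follows that
\[
 d^{(k+1)}f(x,h_1,\ldots,h_{k+1})=dg\bigl((x,h_1,\ldots,h_k),(h_{k+1},0,\ldots,0)\bigr)
\]
exists and is moderate on $E(A^{k+2})$. By induction, all $d^{(k)}f$ exist and are continuous.
\end{proof}

\begin{thm}\label{thm:lie}
The set $\TB{\CC}$ is a subgroup of the complex Butcher group, and it is a complex analytic Lie group modelled on the Silva space $E(\CC)$.
\end{thm}

\begin{proof}
In the global chart the group operations are the maps
\[
 \mu(x,y)=(e+x)\cdot(e+y)-e,\qquad \iota(x)=(e+x)^{-1}-e
\]
from $E(\CC^2)$ and $E(\CC)$, respectively, to $\CC^{\RT}$. Let $|\tau|=n$. The sums in \eqref{eq:ops} are indexed by sets of vertices or sets of edges, so each has at most $2^n$ terms. Up to sign, each term is a product of values of $x$ or $y$ on non-empty trees whose orders add up to $n$. Therefore the components are polynomial and
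\[
 |\mu(x,y)(\tau)|\le2^n\rho_n(x,y)^n,\qquad|\iota(x)(\tau)|\le2^n\rho_n(x)^n .
\]
By Proposition \ref{prop:crit}, $\mu$ and $\iota$ are holomorphic maps into $E(\CC)$.
\end{proof}

\begin{cor}\label{cor:real}
The tame Butcher group $\TB{\RR}$ is a real analytic Lie group modelled on the Silva space $E(\RR)$.
\end{cor}

\begin{proof}
The maps $\mu$ and $\iota$ send real arguments to $E(\RR)$. Their restrictions to real arguments are real analytic, because $\mu$ and $\iota$ are holomorphic extensions to the complexifications.
\end{proof}

This completes the proof of Theorem A.

\section{The Lie algebra and right translations}

The global chart identifies every tangent space of $\TB{\KK}$, and in particular $\Lf(\TB{\KK})$, with $E(\KK)$. We compute the right-hand side of \eqref{eq:ivp} under this identification.

\begin{nota}
For a vertex $v$ of $\tau\in\RT$, let $\tau_v$ be the tree formed by $v$ and all its descendants, and let $\tau^v$ be the tree which remains when $\tau_v$ is deleted. If $v$ is the root, then $\tau^v=\emptyset$. In all cases $|\tau_v|+|\tau^v|=|\tau|$ and $|\tau^v|<|\tau|$.
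\end{nota}

\begin{lem}\label{lem:trans}
The map $E(\KK)\times\TB{\KK}\to E(\KK)$, $(x,b)\mapsto x.b$, is smooth, and
\begin{equation}\label{eq:trans}
 (x.b)(\tau)=\sum_{v\in\tau}x(\tau_v)\,b(\tau^v),
\end{equation}
where the sum runs over the vertices of $\tau$.
\end{lem}

\begin{proof}
The map is smooth since $x.b=d\mu\bigl((0,b-e),(x,0)\bigr)$. Its value at $\tau$ is the coefficient of $z$ in $((e+zx)\cdot b)(\tau)$. In \eqref{eq:ops}, this coefficient comes from those $s$ for which $\tau\setminus s$ has exactly one component. These $s$ are the complements of the trees $\tau_v$.
\end{proof}

\begin{rem}
The Lie bracket is the antisymmetrisation of the bilinear term of $\mu$ at the origin (cf.\ \cite{Mil83}). Substituting $b=e+y$ in \eqref{eq:trans} therefore recovers the formula of \cite[Section 3]{BS16},
\[
 [x,y](\tau)=\sum_{v\ne\text{root}}\bigl(x(\tau_v)y(\tau^v)-y(\tau_v)x(\tau^v)\bigr).
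\]
We shall not need the bracket.
\end{rem}

\section{Regularity and the evolution map}

We apply Proposition \ref{prop:crit} once more, now with coefficients in the Banach algebra $\mathcal A=C([0,1],\CC)$ with the supremum norm. This is possible because the space of curves is again a space of the form $E(A)$.

\begin{lem}\label{lem:curves}
The rule $\gamma(t)(\tau)=x(\tau)(t)$ identifies $C([0,1],E(\CC))$ with $E(\mathcal A)$ as a locally convex space.
\end{lem}

\begin{proof}
Under this rule $\sup_t\norm{\gamma(t)}_r=\norm{x}_r$ for every scale $r$, so it suffices to compare the underlying sets. If $x\in E(\mathcal A)$, then by \eqref{eq:tail} the curve $\gamma$ is the uniform limit of the continuous curves $\pi_N\circ\gamma$. Hence it is continuous.

Conversely, let $\gamma$ be continuous. Then $x(\tau)\in\mathcal A$ for all $\tau$, and $\norm{x}_r<\infty$ for every scale, as $[0,1]$ is compact. Suppose that $\rho(x)=\infty$. Then there are trees $\theta_j$ of orders $n_1<n_2<\cdots$ with $\norm{x(\theta_j)}\ge(2j)^{n_j}$. For the scale $r_n=\min\{j\mid n_j\ge n\}$ we get $\norm{x}_r\ge2^{n_j}$ for all $j$, a contradiction.
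\end{proof}

From now on we identify these two spaces. By \eqref{eq:trans}, a solution of \eqref{eq:ivp} has to satisfy $\eta(t)(\emptyset)=1$ and
\begin{equation}\label{eq:rec}
 \eta(t)(\tau)=\int_0^t\sum_{v\in\tau}\gamma(u)(\tau_v)\,\eta(u)(\tau^v)\dd u,\qquad\tau\in\RT .
\end{equation}
Since $|\tau^v|<|\tau|$, this is a recursion. For each $\gamma\in E(\mathcal A)$ it defines unique functions $F(\gamma)(\tau):=\eta(\cdot)(\tau)\in\mathcal A$.

\begin{lem}\label{lem:evol}
The map $F\colon E(\mathcal A)\to\mathcal A^{\RT}$ is moderate.
\end{lem}

\begin{proof}
Each component of $F$ is obtained from components of $\gamma$ by finitely many sums, products and integrations, so it is polynomial. We prove by induction on $n=|\tau|$ that
\[
 |\eta(t)(\tau)|\le(1+t)^n\rho_n(\gamma)^n\qquad\text{for }t\in[0,1].
\]
Put $R=\rho_n(\gamma)$. In \eqref{eq:rec} we have $|\gamma(u)(\tau_v)|\le R^{|\tau_v|}$. The factor $\eta(u)(\tau^v)$ equals $1$ if $\tau^v=\emptyset$, which is the only case when $n=1$. Otherwise its modulus is at most $((1+u)R)^{|\tau^v|}$ by the induction hypothesis. Each of the $n$ summands is thus bounded by $(1+u)^{n-1}R^n$, and
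\[
 |\eta(t)(\tau)|\le R^n\int_0^tn(1+u)^{n-1}\dd u\le(1+t)^nR^n .
\]
Hence \eqref{eq:mod} holds with $c=2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\KK=\CC$ first. By Proposition \ref{prop:crit} and Lemmas \ref{lem:curves} and \ref{lem:evol}, $F$ is a holomorphic map from $C([0,1],E(\CC))$ to itself. In particular, for every continuous $\gamma$ the curve $\eta=e+F(\gamma)$ lies in $\TB{\CC}$ and is continuous. By Lemma \ref{lem:trans}, the curve $\zeta(t)=\gamma(t).\eta(t)$ in $E(\CC)$ is continuous as well. Equation \eqref{eq:rec} says that each component of $\eta$ is a primitive of the corresponding component of $\zeta$. So for every scale $r$ and distinct $t,t'\in[0,1]$,
\[
 \norm{\frac{\eta(t')-\eta(t)}{t'-t}-\zeta(t)}_r\le\sup_{|u-t|\le|t'-t|}\norm{\zeta(u)-\zeta(t)}_r ,
\]
and the right-hand side tends to $0$ as $t'\to t$. Thus $\eta$ is a $C^1$-solution of \eqref{eq:ivp}, and it is the only one by \eqref{eq:rec}. If $\gamma$ is $C^k$, then \eqref{eq:ivp} and the chain rule show inductively that $\eta$ is $C^{k+1}$. The inclusion $C^k([0,1],E(\CC))\to C([0,1],E(\CC))$ and the evaluation at $t=1$ are continuous and linear. Therefore $\evol(\gamma)=e+F(\gamma)(1)$ is holomorphic on $C^k([0,1],E(\CC))$, and in particular smooth.

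If $\gamma$ takes its values in $E(\RR)$, then $\eta$ takes its values in $\TB{\RR}$ by \eqref{eq:rec}. Hence $\TB{\RR}$ is $C^k$-semiregular, and its evolution map is the restriction of the holomorphic map just constructed. As $C^k([0,1],E(\CC))$ is the complexification of $C^k([0,1],E(\RR))$, this restriction is real analytic, and in particular smooth.
\end{proof}

\appendix
\section{Calculus in locally convex spaces}\label{app}

Our conventions agree with those of \cite{BS16}; see \cite{Glo02} for details.

\begin{defn}
Let $X,Y$ be Hausdorff locally convex spaces over $\KK$, let $U\subseteq X$ be open and $f\colon U\to Y$. Write
\[
 df(x,h)=D_hf(x)=\lim_{\KK\setminus\{0\}\ni z\to0}\frac{f(x+zh)-f(x)}{z},
\]
and put $d^{(0)}f=f$ and $d^{(k)}f(x,h_1,\ldots,h_k)=D_{h_k}\cdots D_{h_1}f(x)$. If all the maps $d^{(k)}f\colon U\times X^k\to Y$ exist and are continuous, then $f$ is called \emph{smooth} for $\KK=\RR$, and \emph{holomorphic} or \emph{complex analytic} for $\KK=\CC$. For $\KK=\RR$, the map $f$ is \emph{real analytic} if it has a holomorphic $Y_\CC$-valued extension to an open neighbourhood of $U$ in the complexification $X_\CC$. A \emph{$\KK$-analytic Lie group} is a group with a $\KK$-analytic manifold structure for which multiplication and inversion are $\KK$-analytic.
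\end{defn}

The chain rule holds in this calculus, each of the above classes is closed under composition, and analytic maps are smooth \cite{Glo02}. A map is holomorphic precisely when it is continuous and locally the sum of a series of continuous homogeneous polynomials \cite[Propositions 7.4 and 7.7]{BGN04}, which explains the terminology. The space $C^k([0,1],X)$ carries the topology of uniform convergence of each derivative of order at most $k$.

\begin{defn}
Let $X_1\subseteq X_2\subseteq\cdots$ be Banach spaces with continuous inclusions. Their \emph{locally convex inductive limit} is $\bigcup_mX_m$, topologised by all seminorms whose restriction to every $X_m$ is continuous. It is called a \emph{Silva space} if the inclusions are compact operators.
\end{defn}

\end{document}
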